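\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\let\l=\lambda
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ul}{u_{\lambda}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}

\begin{document}
\title[Sharp critical cavitation loads]{Sharp critical cavitation loads in 3D nonlinear elasticity by truncated calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when $u_\lambda(x)=\lambda x$ globally minimizes the elastic energy with density $|A|^q+Z(\cof A)+h(\det A)$, where $2<q<3$ and $Z,h$ are convex. Competing deformations may open any number of cavities and need not be injective. Bevan and Deane proved minimality when $\lambda^{3-q}h'(\lambda^3)$ is nonnegative and below a certain constant. We find the optimal constant when $Z$ is isotropic and its slope exceeds an explicit threshold. For arbitrary $Z$ we obtain a constant within $3.1\%$ of the optimal one. For a family of compressible Ogden materials we show that the critical load equals the radial critical load, and that Ball's radial cavitating solution is a global minimizer at every larger load. The proofs replace a single null Lagrangian by a superposition of truncated determinants, with weights read off from the radial equilibrium equation.
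\end{abstract}
\maketitle

\section{Introduction}

Let $\om\subset\R^3$ be a bounded Lipschitz domain, let $2<q<3$, and consider
\begin{equation}\label{W}
I(u)=\int_\om W(\nabla u)\,dx,\qquad W(A)=|A|^q+Z(\cof A)+h(\det A).
\end{equation}
Here $Z:\R^{3\times3}\to[0,\infty)$ is convex and $h:\R\to[0,\infty]$ satisfies
\begin{itemize}
\item[(H1)] $h$ is convex and $C^1$ on $(0,\infty)$;
\item[(H2)] $h(0+)=\infty$ and $\liminf_{J\to\infty}h(J)/J>0$;
\item[(H3)] $h(J)=\infty$ for $J\le0$.
\end{itemize}
For $\l>0$ put $\ul(x)=\l x$ and $\sca_\l=\{u\in\ul+W^{1,q}_0(\om;\R^3):I(u)<\infty\}$. Ball \cite{Ba82} discovered that the inequality
\begin{equation}\label{qc}
I(u)\ge I(\ul)\qquad\text{for all }u\in\sca_\l
\end{equation}
fails for large $\l$, because a radial map which opens a cavity has less energy. The largest load for which \eqref{qc} holds is denoted by $\lc$. The radial theory \cite{Ba82,St85,Si86,Si92} bounds $\lc$ from above. To show that this bound is exact one has to compare radial with nonradial maps. Sivaloganathan and Spector \cite{SS08} made such a comparison for incompressible materials and maps with a single, central cavity.

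Lower bounds for $\lc$ are due to M\"uller, Sivaloganathan and Spector \cite{MSS}, Bevan and Zeppieri \cite{BZ}, and Bevan and Deane \cite{BD}. By \cite[Theorem 3.4]{BD}, inequality \eqref{qc} holds if
\begin{equation}\label{form}
0\le\l^{3-q}h'(\l^3)\le K,
\end{equation}
for a constant $K\le\frac12(q-2)^{(2-q)/2}q^{q/2}$. The numerical work in \cite{BD} puts this constant below $0.84$ for every $q$.

Our results involve the two constants
\begin{align}
C_q&=\frac{q\,2^{q/2}}{3-q}\,t_q^{\,q-3},\qquad\text{where}\quad
\log t_q=\int_0^1\frac{2+(q-1)y^2}{(2+y^2)(2+(q-1)y)}\,dy,\label{Cq}\\
K_q&=\frac q2\,3^{q/2-1}\left(4-\sqrt2+\frac8{\sqrt6}\,\frac{q-2}{3-q}\right).\label{Kq}
\end{align}
Theorem \ref{main} shows that one may take $K=C_q$ in \eqref{form} if $Z$ depends only on singular values and its slope at $\l^2\1$ is at least $q|\l\1|^{q-2}$. It also shows that no larger constant is possible. For arbitrary convex $Z$ one may take $K=K_q$, and $K_q>0.969\,C_q$. Both constants tend to infinity as $q\to3$, the exponent at which cavitation disappears.

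Condition \eqref{form} uses only one tangent line of $h$. In Section \ref{exact} we use all of $h$ and determine $\lc$ itself for the Ogden materials
\begin{equation}\label{ogden}
W(A)=|A|^q+\gamma(\l_1\l_2+\l_2\l_3+\l_1\l_3)+h(\det A),
\end{equation}
where the $\l_i$ are the singular values of $A$. Suppose that $h''$ is nonincreasing, and let $\l_*$ be the radial critical load, which does not depend on $\gamma$. If $\gamma\ge q|\l_*\1|^{q-2}$, then $\lc=\l_*$, and the radial cavitating solution is a global minimizer for every $\l>\l_*$ (Theorem \ref{thmexact}). The material may be arbitrarily compressible.

We have not been able to remove the slope condition from the sharp statements. In particular, for $Z=0$ we show only that the best constant lies in $[K_q,C_q]$. Section \ref{last} gives a condition which any deformation exploiting this gap must satisfy.

The method builds on recent work in another subject. Agazzi et al.\ \cite{Ag} proved the quasiconvexity of the planar Burkholder--\v{S}ver\'ak function by projecting, in $L^2$, onto functions whose gradient lies in a convex set. Huang, Bian and Li \cite{HBL} extended this projection to vector-valued maps, with a Euclidean ball as the convex set. Lemma \ref{proj} below, its proof, and the polynomial \eqref{Q} are adapted from \cite[Lemma 2.2 and (3.1)]{HBL}. The idea of superposing truncated determinants over their levels goes back to Baernstein and Montgomery-Smith \cite{BMS}. To these we add two ingredients. In Section \ref{cal} we replace the ball by a convex body with cubic boundary, which produces a three-dimensional analogue $L_t$ of the Burkholder--\v{S}ver\'ak function. In Section \ref{rad} we combine the $L_t$ into a calibration which touches the stored energy along an entire radial solution.

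\subsection{Notation}
We write $A\cdot B=\tr A^TB$ and $|A|^2=A\cdot A$, and $\1$ is the identity matrix. The singular values of $A$ are $\l_1\le\l_2\le\l_3$, and
\[
s_1(A)=\l_1+\l_2+\l_3,\qquad s_2(A)=s_1(\cof A)=\l_1\l_2+\l_2\l_3+\l_1\l_3 .
\]
Thus $|A|^2=s_1^2-2s_2$ and $B\cdot A\le\l_3(B)s_1(A)$. For $\nu>0$ we set
\[
G_\nu(A)=s_2(A)-\tr\cof A-\nu\,(s_1(A)-\tr A),
\]
so that $G_\l$ is the function $G$ of \cite{BD}. Finally,
\[
\mathcal B_\l=\{u\in\ul+W_0^{1,q}(\om;\R^3):\ 0\le\det\nabla u\in L^1(\om)\}.
\]
By (H2) and (H3), $\sca_\l\subset\mathcal B_\l$. Since $q\geq2$, the means of $\nabla u$ and $\cof\nabla u$ over $\om$ are $\l\1$ and $\l^2\1$ for every $u\in\mathcal B_\l$.

\section{Calibration and the function $L_t(A)$}\label{cal}

The determinant is not a null Lagrangian on $\mathcal B_\l$. As a substitute we use, for $t>0$,
\begin{equation}\label{L}
L_t(A)=\max\big\{\min\{\det A,t^3\},\ t^2s_1(A)-2t^3\big\}.
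\end{equation}
Two lemmas are needed to prove that $L_t$ is quasiconvex at $\l\1$.

The local extreme values of $s\mapsto4s^3-|B|^2s$ are $\mp|B|^3/\sqrt{27}$, taken at $s=\pm|B|/\sqrt{12}$. Since $|\det B|\le|B|^3/\sqrt{27}$, the cubic
\[
s\mapsto4s^3-|B|^2s-\det B
\]
has only real roots. Let $\rho(B)$ be the largest one. Note that $\rho(\1)=1$.

\begin{lemma}\label{gauge}
The function $\rho$ is convex and positively homogeneous, and $|B|/\sqrt{12}\le\rho(B)\le|B|$. Moreover, for $t>0$,
\begin{itemize}
\item[(i)] if $\rho(B)\le t$, then $\det B\le t^3$;
\item[(ii)] if $\rho(B)=t$, then $\l_3(tB+\cof B)\le2t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use G{\aa}rding's theorem \cite{Ga}: if $P$ is a homogeneous polynomial, $P(e)\neq0$, and $s\mapsto P(se+x)$ has only real roots for every $x$, then the largest root is a convex function of $x$. Taking $P(s,B)=4s^3-|B|^2s-\det B$ and $e=(1,0)$ gives convexity. Homogeneity is clear. The lower bound holds because $\rho(B)$ lies to the right of the local minimum. The upper bound holds because the squares of the roots sum to $|B|^2/2$.

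For the rest we may take $t=1$. If $\rho(B)\le1$, then $|B|^2+\det B\le4$. As $\det B>1$ would force $|B|^2>3$, part (i) follows.

For (ii), write $B=R\diag(b_1,b_2,b_3)R'$ with $R,R'\in SO(3)$ and $b_i\in\R$. The singular values of $B+\cof B$ are $|b_i+b_jb_k|$, where $\{i,j,k\}=\{1,2,3\}$. The equation $|B|^2+\det B=4$ can be written as
\[
(2b_i+b_jb_k)^2=(4-b_j^2)(4-b_k^2).
\]
If one $|b_j|$ exceeded $2$, the other two would therefore be at least $2$, contradicting $|B|^2\le12$. So all $|b_j|\le2$, and the Cauchy--Schwarz inequality gives
\[
2|b_i+b_jb_k|\le|b_jb_k|+\sqrt{4-b_j^2}\,\sqrt{4-b_k^2}\le4.\qedhere
\]
\end{proof}

\begin{lemma}\label{proj}
Let $\mathbb T$ be a flat three-dimensional torus, let $\varphi\in W^{1,2}(\mathbb T;\R^3)$ and $t\ge\l>0$, and put $A=\l\1+\nabla\varphi$. There is a Lipschitz map $\psi:\mathbb T\to\R^3$ such that $B=\l\1+\nabla\psi$ satisfies
\[
\rho(B)\le t\ \text{ a.e.},\qquad B=A\ \text{ a.e. on }\{\rho(B)<t\},\qquad\int_{\mathbb T}B\cdot(A-B)\,dx\ge0 .
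\]
\end{lemma}

\begin{proof}
The Lipschitz maps $\tilde\psi$ with $\rho(\l\1+\nabla\tilde\psi)\le t$ a.e.\ form a closed convex set $\mathcal C\subset L^2$ containing $0$. Let $\psi$ be the point of $\mathcal C$ nearest to $\varphi$, and put $w=\varphi-\psi$. Then
\begin{equation}\label{vi}
\int_{\mathbb T}w\cdot(\tilde\psi-\psi)\,dx\le0\qquad\text{for all }\tilde\psi\in\mathcal C.
\end{equation}
Let a subscript $\eps$ denote the average over balls of radius $\eps$, and set $m=t-\rho(B)\ge0$. By Jensen's inequality $\rho(B_\eps)\le t-m_\eps$, so $\psi_\eps\in\mathcal C$. The integral $\int w\cdot(\psi-\psi_\eps)$ is the mean over $|z|<\eps$ of
\[
\frac12\int_{\mathbb T}(w(x+z)-w(x))\cdot(\psi(x+z)-\psi(x))\,dx.
\]
Since $w,\psi\in W^{1,2}$, it follows that
\begin{equation}\label{second}
\int_{\mathbb T}w\cdot(\psi-\psi_\eps)\,dx=\frac{\eps^2}{10}\int_{\mathbb T}\nabla w\cdot\nabla\psi\,dx+o(\eps^2).
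\end{equation}
The left side is nonnegative by \eqref{vi}. Hence $\int B\cdot(A-B)=\int\nabla\psi\cdot\nabla w\ge0$.

Next let $\xi=mw/|w|$, with $\xi=0$ where $w=0$, and let $\xi^\eps$ be its convolution with a standard mollifier supported in $\{|z|\le\eps\}$. Then $|\nabla\xi^\eps|\le c\,m_\eps/\eps$ for a fixed constant $c$. As $\rho$ is subadditive and $\rho\le|\cdot|$, the map $\psi_\eps+(\eps/c)\xi^\eps$ belongs to $\mathcal C$. By \eqref{vi} and \eqref{second}, $\int w\cdot\xi^\eps\le O(\eps)$. Letting $\eps\to0$ gives $\int m|w|=0$. Thus $w=0$, and so $\nabla w=0$, a.e.\ on $\{m>0\}$.
\end{proof}

\begin{proposition}\label{Lqc}
For all $t,\l>0$ and $u\in\ul+W_0^{1,2}(\om;\R^3)$,
\[
\int_\om L_t(\nabla u)\,dx\ge|\om|\,L_t(\l\1).
\]
\end{proposition}

\begin{proof}
If $t<\l$, then $L_t(\l\1)=3t^2\l-2t^3$, and it is enough to integrate $L_t(A)\ge t^2\tr A-2t^3$.

Let $t\ge\l$, so that $L_t(\l\1)=\l^3$. Extend $\varphi=u-\ul$ by zero to a cube containing $\overline\om$, and regard the cube as a torus. Take $A,B$ from Lemma \ref{proj} and put
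\begin{equation}\label{Q}
Q=\det B+\tfrac12(tB+\cof B)\cdot(A-B).
\end{equation}
Where $\rho(B)<t$ we have $B=A$, so $Q=\det A\le t^3$ by Lemma \ref{gauge}(i). Where $\rho(B)=t$, Lemma \ref{gauge}(ii) gives
\[
Q=\tfrac12(tB+\cof B)\cdot A-\tfrac12(t|B|^2+\det B)\le t^2s_1(A)-2t^3 .
\]
In both cases $Q\le L_t(A)$. Because $\psi$ is Lipschitz, $\det B$ has mean $\l^3$, and $\cof B$ is bounded and divergence free. In particular $\int\cof B\cdot(A-B)=0$. Lemma \ref{proj} now yields $\int_{\mathbb T}L_t(A)\ge\l^3|\mathbb T|$. Subtracting the contribution of $\mathbb T\setminus\om$ finishes the proof.
\end{proof}

We also need to know at which level $L_t(A)$ changes branch. Let
\[
\Pi_t(A)=\det A-t^2s_1(A)+2t^3 .
\]

\begin{lemma}\label{tau}
Let $\det A\ge0$. The set $\{t\ge0:\Pi_t(A)\le0\}$ is a nonempty compact interval, and its right endpoint $\tau(A)$ lies in $[\l_2,\l_3]$. In particular $\prod_i(\l_i-\tau(A))\ge0$. Moreover,
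\[
L_t(A)=\begin{cases}\det A-\Pi_t(A)&\text{if }t\le\tau(A),\\ \det A&\text{if }t\ge\tau(A).\end{cases}
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\Pi_t(A)$ decreases on $[0,s_1/3]$ and increases strictly afterwards. Its minimum is $\det A-(s_1/3)^3\le0$. Also $\Pi_{\l_i}=\l_i(\l_j-\l_i)(\l_k-\l_i)$, so $\Pi_{\l_2}\le0\le\Pi_{\l_3}$. As $\l_3\ge s_1/3$, the assertions about $\tau(A)$ follow. If $t\le s_1/3$, then $t^2s_1-2t^3\ge t^3$, so $L_t=\det A-\Pi_t$. If $t\ge s_1/3$, then $\det A\le t^3$, so $L_t=\det A+\max\{0,-\Pi_t\}$.
\end{proof}

\section{Calibrating along a radial solution}\label{rad}

In this section $h:[0,\infty)\to[0,\infty]$ is any convex function, and $W_0(A)=|A|^q+h(\det A)$. The gradient of a radial map $r(R)x/R$, where $R=|x|$, has eigenvalues $a=r'$ and, twice, $t=r/R$. As in \cite{Ba82,St85}, we regard $a$ as a function of $t$ and write
\[
D_t=\diag(a(t),t,t),\qquad k(t)=\tfrac q2|D_t|^{q-2},\qquad y(t)=a(t)/t .
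\]

\begin{definition}\label{path}
A radial path from $\l$ is a pair $a,p$ of continuous, piecewise $C^1$ functions on $[\l,\infty)$ such that
\begin{itemize}
\item[(R1)] $a(\l)=\l$, $a\ge0$, and both $a$ and $p$ are nonincreasing;
\item[(R2)] $h(at^2)<\infty$, and $h(J)\ge h(at^2)+p\,(J-at^2)$ for all $J\ge0$;
\item[(R3)] $t^2p'+2(ka)'+4k=0$;
\item[(R4)] at each point of differentiability, $a'\ge-1$ or $a+t\le2\l$.
\end{itemize}
\end{definition}

Condition (R3) is the radial equilibrium equation. It can be written as
\begin{equation}\label{cauchy}
\big(p+2ka/t^2\big)'=-4k(a+t)/t^3 .
\end{equation}
Fix a radial path, and put $k_0=k(\l)=\frac q2|\l\1|^{q-2}$. Since $k=O(t^{q-2})$, the limit
\begin{equation}\label{Sigma}
\Sigma:=\lim_{t\to\infty}p(t)=p(\l)+\frac{2k_0}{\l}-4\int_\l^\infty\frac{k(a+t)}{t^3}\,dt
\end{equation}
is finite. It is the radial Cauchy stress at the cavity. The following lemma will ensure that the weights in our superposition are nonnegative.

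\begin{lemma}\label{mono}
The functions $k$ and $c_1:=2k(a+t)+2k_0t$ are nondecreasing.
\end{lemma}

\begin{proof}
By (R1) and (R3), $(ka)'\ge-2k$, that is, $a'\ge-2-ak'/k$. Insert this in $k'/k=(q-2)(aa'+2t)/(a^2+2t^2)$ to obtain
\begin{equation}\label{kprime}
\frac{tk'}{k}\ge\frac{2(q-2)(1-y)}{2+(q-1)y^2}\ge(q-2)\frac{1-y}{1+y^2}\ge0 .
\end{equation}
Now $c_1'/2=k'(a+t)+k(1+a')+k_0$, which is positive if $a'\ge-1$. Otherwise (R4) gives $t\le2\l/(1+y)$, and hence
\[
1-\frac{k_0}{k}\le\log\frac k{k_0}\le\frac{q-2}2\log\frac{4(2+y^2)}{3(1+y)^2}\le(q-2)\frac{(1-y)(5-y)}{6(1+y)^2}\le\frac{tk'}k
\]
by \eqref{kprime}. Using $(ka)'\ge-2k$ again, we get $c_1'/2\ge tk'-(k-k_0)\ge0$.
\end{proof}

For $t\ge\l$ and $\det A\ge0$ define
\begin{equation}\label{N}
\begin{split}
N_t(A)={}&W_0(D_t)+k\,(|A|^2-|D_t|^2)+p\,(\det A-at^2)\\
&-k\,(s_1(A)-a-2t)^2-\frac{2(k-k_0)}t\prod_{i=1}^3(\l_i-t),
\end{split}
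\end{equation}
where $a,k,p$ are evaluated at $t$. Expanding with $|A|^2=s_1^2-2s_2$, we find
\begin{equation}\label{N2}
N_t(A)=c_3(t)\det A-2k_0s_2(A)+c_1(t)s_1(A)+c_0(t),\qquad c_3=p-\frac{2(k-k_0)}t,
\end{equation}
with $c_0$ independent of $A$. Set $\mu=c_1'/t^2\ge0$ and $\Phi(t)=N_t(t\1)$.

\begin{lemma}\label{below}
Let $\det A\ge0$. Then $\partial_tN_t(A)=-\mu(t)\Pi_t(A)$ for a.e.\ $t$, and $N_t(A)\le W_0(A)$ for all $t\ge\l$. Furthermore, $\Phi(t)<W_0(t\1)$ for $t>\l$.
\end{lemma}

\begin{proof}
By (R3), $t^2c_3'=-2(ka)'-2k't-2k-2k_0=-c_1'$. To find $c_0'$, put $J=at^2$. By (R2),
\[
0\le h(J(s))-h(J(t))-p(t)(J(s)-J(t))\le(p(s)-p(t))(J(s)-J(t)).
\]
Hence $c_0$ is locally Lipschitz, and \eqref{N} shows that $W_0(D_s)-N_t(D_s)=O((s-t)^2)$. Since $W_0(D_s)=N_s(D_s)$, it follows that $(\partial_tN_t)(D_t)=0$. This means $c_0'=-2t^3\mu$, and the formula for $\partial_tN_t$ is proved.

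The first line of \eqref{N} is at most $W_0(A)$, by (R2) and the convexity of $s\mapsto s^{q/2}$. So $N_t(A)\le W_0(A)$ whenever $(k-k_0)\prod_i(\l_i-t)\ge0$. This is the case for $t=\l$. By Lemmas \ref{tau} and \ref{mono} it is also the case for $t=\tau(A)$, if $\tau(A)\ge\l$. But $t\mapsto N_t(A)$ is nondecreasing on the interval where $\Pi_t(A)\le0$ and nonincreasing elsewhere. Its maximum over $[\l,\infty)$ is therefore attained at one of these two points.

Finally, \eqref{N} gives $\Phi(t)\le W_0(t\1)-k(t-a)^2$, and $a\le\l$.
\end{proof}

\begin{proposition}\label{master}
Given a radial path from $\l$, let $\nu\ge\l$ and $\Sigma\le c\le c_3(\nu)$. Then every $u\in\mathcal B_\nu$ satisfies
\begin{equation}\label{masterineq}
\int_\om W_0(\nabla u)+2k_0\,G_{3\l}(\nabla u)\,dx\ \ge\ |\om|\,\Phi(\nu)+c\int_\om(\det\nabla u-\nu^3)\,dx .
\end{equation}
The value $c=\Sigma$ is always allowed. For $\nu=\l$ we have $c_3(\l)=p(\l)$ and $\Phi(\l)=W_0(\l\1)$.
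\end{proposition}

\begin{proof}
Fix $T\ge\nu$ and let
\[
F(A)=N_\l(A)+\int_\l^T\mu(t)\,(L_t(A)-\det A)\,dt .
\]
By Lemmas \ref{tau} and \ref{below}, $F(A)=N_t(A)$, where $t$ is the point of $[\l,T]$ nearest to $\tau(A)$. Hence $F\le W_0$ and $F(\nu\1)=\Phi(\nu)$. Since $c_3'=-\mu$ and $c_1(\l)=6k_0\l$, we also have
\[
F(A)+2k_0G_{3\l}(A)-c_3(T)\det A=\int_\l^T\mu(t)L_t(A)\,dt-2k_0(\tr\cof A-3\l\tr A)+c_0(\l).
\]
Put $A=\nabla u$. By Proposition \ref{Lqc} and $\mu\ge0$, the mean of the right side is at least its value at $\nu\1$. This is \eqref{masterineq} with $c=c_3(T)$. As $T$ increases from $\nu$ to $\infty$, $c_3(T)$ decreases continuously to $\Sigma$, which gives every $c$ in the stated range.
\end{proof}

When $\Sigma=0$, the bound is attained by a radial map.

\begin{lemma}\label{radialmap}
Let $\Sigma=0$ and $\nu>\l$, and let $\om$ be the unit ball. There is $u=r(R)x/R\in\mathcal B_\nu$ with $r'=a(r/R)$, $r(0+)>0$ and $\int_\om W_0(\nabla u)\,dx=|\om|\Phi(\nu)$. Its gradient is symmetric and positive semidefinite.
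\end{lemma}

\begin{proof}
Define $t(R)\ge\nu$ by $\log R=-\int_\nu^t(s-a(s))^{-1}ds$, and put $r=Rt(R)$. Then $Rt'=a-t$ and $r'=a$. Since $0\le a\le\l$, the function $r$ has a finite positive limit at $0$. Thus $|\nabla u|\le C/R$ and $0\le\det\nabla u\le C/R^2$, so $u\in\mathcal B_\nu$.

The function $N_t$ is symmetric in the singular values and affine in each of them, and $\Pi_t(t\1)=0$. Therefore
\[
W_0(D_t)=N_t(D_t)=\Phi(t)+\tfrac13(a-t)\Phi'(t),
\]
which says that $3R^2W_0(\nabla u)=\frac d{dR}\big(R^3\Phi(t(R))\big)$. We have $c_3\to0$ and $c_1=O(t^{q-1})$, and $c_0'=-2tc_1'$ gives $c_0=O(t^q)$. So $\Phi(t)=o(t^3)$, and there is no boundary term at $R=0$.
\end{proof}

\section{Sharp lower bounds on $\lc$}\label{bounds}

The worst case in \eqref{form} is that of a linear $h$, whose radial solutions show the degenerate cavitation studied in \cite{Si92}.

\begin{lemma}\label{linear}
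For $h(J)=C_q\l^{q-3}J$ there is a radial path from $\l$ with $\Sigma=0$.
\end{lemma}

\begin{proof}
As long as $a>0$, take $p=C_q\l^{q-3}$. Then (R3) becomes
\[
a'=-2\,\frac{2+y^2+(q-2)y}{2+(q-1)y^2},\qquad\text{that is,}\qquad
ty'=-\frac{(2+y^2)(2+(q-1)y)}{2+(q-1)y^2}.
\]
By \eqref{Cq}, the solution with $y(\l)=1$ reaches $0$ at $t=\l t_q$. On this interval $a'\le-2$, so $a+t\le2\l$. For $t\ge\l t_q$ put $a=0$ and $p=q2^{q/2}t^{q-3}/(3-q)$. Then $p$ is continuous, $t^2p'=-4k$, and $p\to0$. Condition (R2) holds for these $t$ because $p\le C_q\l^{q-3}$.
\end{proof}

Applied to this path, Proposition \ref{master} contains the term $s_2(\nabla u)$, which $Z$ will have to pay for. The next lemma avoids that term at the price of a slightly smaller constant.

\begin{lemma}\label{uncond}
Every $u\in\mathcal B_\l$ satisfies
\[
\int_\om|\nabla u|^q-|\l\1|^q\,dx\ge K_q\,\l^{q-3}\int_\om(\l^3-\det\nabla u)\,dx .
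\]
\end{lemma}

\begin{proof}
By scaling, let $\l=1$, and put $V=\int_\om(1-\det\nabla u)\,dx$. For $\det A\ge0$ define $M_t(A)=\frac2t\det A+2ts_1-2t^2$. Expanding, we find
\begin{equation}\label{M}
|A|^2+\tfrac4t\det A-M_t(A)=(s_1-2t)^2+\tfrac2t\prod_i(\l_i-t),
\end{equation}
which is nonnegative for $t=\tau(A)$. Lemma \ref{tau} also gives
\begin{equation}\label{intL}
\int_t^\infty\frac2{s^2}L_s(A)\,ds+2ts_1-2t^2=M_{\max\{t,\tau(A)\}}(A).
\end{equation}

\noindent\textbf{Step 1.} For all $t>0$,
\[
(|A|^2-2t^2)_++\frac4t\det A\ge\frac2tL_t(A)+\int_t^\infty\frac2{s^2}L_s(A)\,ds .
\]
Indeed, if $\tau(A)\le t$, the right side equals $\frac4t\det A$. Otherwise it equals $M_{\tau(A)}(A)-2t^2$, and \eqref{M} applies. Since $L_s(A)\ge0$, Tonelli's theorem and Proposition \ref{Lqc} yield
\begin{equation}\label{hinge}
\int_\om(|\nabla u|^2-2t^2)_+\,dx\ge\frac4tV\qquad\text{for }t\ge1 .
\end{equation}

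\noindent\textbf{Step 2.} Let $t_1=1+1/\sqrt2$. We claim that
\begin{equation}\label{quad}
|A|^2+(4-\sqrt2)\det A\ge M_{\max\{t_1,\tau(A)\}}(A).
\end{equation}
If $\tau(A)\ge t_1$, this follows from \eqref{M}, because $4/t_1<4-\sqrt2$. Otherwise put $z_i=\l_i/t_1$ and $\beta=1+\sqrt2$. The claim then reads
\[
g(z):=\sum_i(z_i-1)^2+\beta z_1z_2z_3-1\ge0 .
\]
The function $g$ attains its minimum on $[0,\infty)^3$ and is nonnegative on the boundary. At an interior critical point, $2z_i(1-z_i)=\beta z_1z_2z_3$ for each $i$. If, say, $z_1\ne z_2$, then $z_1+z_2=1$ and $g=(z_3-1)^2$. If all the $z_i$ are equal, then $g=\beta(z_1-2+\sqrt2)^2(z_1+\beta)$. This proves \eqref{quad}, with equality at $A=\1$. Now integrate \eqref{quad}, using \eqref{intL}, Proposition \ref{Lqc} and $s_1\ge\tr$. The result is
\begin{equation}\label{dir}
\int_\om(|\nabla u|^2-3)\,dx\ge(4-\sqrt2)V .
\end{equation}

\noindent\textbf{Step 3.} The convex function $f(s)=s^{q/2}$ satisfies
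\[
f(s)\ge f(3)+f'(3)(s-3)+\int_3^\infty f''(\zeta)(s-\zeta)_+\,d\zeta .
\]
Apply \eqref{dir}, and \eqref{hinge} with $2t^2=\zeta$. This gives the lemma with the constant
\[
(4-\sqrt2)f'(3)+4\sqrt2\int_3^\infty f''(\zeta)\zeta^{-1/2}\,d\zeta=K_q.\qedhere
\]
\end{proof}

We say that $Z$ \emph{has slope $\gamma\ge0$ at $\l^2\1$} if $Z-\gamma s_1$ lies above an affine function which agrees with it at $\l^2\1$. Every convex $Z$ has slope $0$. If $Z$ depends only on singular values, then convexity and symmetry give $Z(C)\ge Z(\frac13s_1(C)\1)$, so $Z$ has slope
\[
\gamma=\tfrac13\,\tfrac{d}{ds}Z(s\1)\big|_{s=\l^2+}.
\]
The main theorem of this section can now be stated.

\begin{theorem}\label{main}
Let $W$ be given by \eqref{W}, with $h$ satisfying {\rm(H1)--(H3)}, and let $Z$ have slope $\gamma$ at $\l^2\1$. Put
\[
\theta=\min\Big\{1,\frac{\gamma}{q|\l\1|^{q-2}}\Big\},\qquad K=(1-\theta)K_q+\theta\,C_q .
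\]
If $0\le\l^{3-q}h'(\l^3)\le K$, then \eqref{qc} holds. More precisely, with $\kappa>0$ depending only on $q$,
\begin{equation}\label{stab}
I(u)-I(\ul)\ge\kappa\Big(1-\frac{\l^{3-q}h'(\l^3)}K\Big)\int_\om|\nabla u-\l\1|^q\,dx\qquad\text{for all }u\in\sca_\l .
\end{equation}
Conversely, let $\l>0$, $\gamma\ge0$ and $C>C_q$. Then there is $h$ satisfying {\rm(H1)--(H3)} and $\l^{3-q}h'(\l^3)=C$ such that \eqref{qc} fails for $Z=\gamma s_1$.
\end{theorem}

\begin{proof}
For $u\in\sca_\l$ let
\[
E=\int_\om|\nabla u|^q-|\l\1|^q\,dx,\quad V=\int_\om\l^3-\det\nabla u\,dx,\quad S=\int_\om s_2(\nabla u)-3\l^2\,dx .
\]
Then $S\ge0$ and $S\ge\int_\om G_{3\l}(\nabla u)\,dx$. Proposition \ref{master}, applied to the path of Lemma \ref{linear} with $\nu=\l$ and $c=0$, gives
\begin{equation}\label{sharp}
E+q|\l\1|^{q-2}\int_\om G_{3\l}(\nabla u)\,dx\ge C_q\l^{q-3}V .
\end{equation}
Adding $\theta$ times \eqref{sharp} to $1-\theta$ times the inequality of Lemma \ref{uncond}, we get $E+\gamma S\ge K\l^{q-3}V$. The convexity of $h$, the slope condition and $h'(\l^3)\ge0$ now imply
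\[
I(u)-I(\ul)\ge E+\gamma S-h'(\l^3)V\ge\Big(1-\frac{\l^{3-q}h'(\l^3)}K\Big)(E+\gamma S).
\]
By \cite[Lemma A.1]{MSS}, $|A|^q\ge|B|^q+q|B|^{q-2}B\cdot(A-B)+\kappa|A-B|^q$ for all $A,B$, with $\kappa=\kappa(q)>0$. Hence $E\ge\kappa\int_\om|\nabla u-\l\1|^q\,dx$, which proves \eqref{stab}.

For the converse it is enough to take $\om$ to be the unit ball, since a competitor can be rescaled into any domain. Choose $\l'<\l$ with $C_q(\l')^{q-3}=C\l^{q-3}$. Apply Lemmas \ref{linear}, \ref{radialmap} and \ref{below} to the path from $\l'$, with $\nu=\l$. They give a radial map $u\in\mathcal B_\l$ with
\[
\int_\om|\nabla u|^q+C\l^{q-3}\det\nabla u\,dx<|\om|\,(|\l\1|^q+C\l^q).
\]
By dominated convergence the same holds for $v=(1-\delta)u+\delta\ul$ when $\delta>0$ is small. The gradient of $v$ is symmetric and positive definite, so $s_2(\nabla v)=\tr\cof\nabla v$ has mean $3\l^2$. Also, $\det\nabla v$ is integrable and at least $(\delta\l)^3$. Therefore $I(v)<I(\ul)$ for
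\[
h(J)=C\l^{q-3}J+\eps\big(J/\l^3-1-\log(J/\l^3)\big),\qquad J>0,
\]
provided $\eps>0$ is small.
\end{proof}

\begin{remark}
\emph{The stability estimate in \cite[Theorem 3.4]{BD} has the additional term $|G_\l(\nabla u)|$. It is shown there that $G_\l$ is $O(|A-\l\1|^3)$ near $\l\1$ and has quadratic growth. Thus $|G_\l(A)|\le c|A-\l\1|^q$, and \eqref{stab} contains that estimate.}
\end{remark}

\subsection{The size of the constants}
Since $(q-2)^{(2-q)/2}\le e^{1/(2e)}<1.21$, the constant of \cite{BD} is at most $1.21\cdot\frac q23^{q/2-1}$. So $K_q$ is more than twice as large for every $q$. As $q\to2$ we have $K_q\to4-\sqrt2$ and $C_q\to8/3$. For $q=5/2$ we have $K_q\approx9.63$ and $C_q\approx9.76$, whereas the numerically evaluated constant of \cite{BD} is below $0.56$.

To compare $K_q$ with $C_q$, let $\sigma=3-q$ and $b=1-(4-\sqrt2)\sqrt6/8=0.2082\ldots$. Then
\[
K_q/C_q=(1-b\sigma)\big(\sqrt{2/3}\;t_q\big)^\sigma ,
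\]
which tends to $1$ as $q\to3$. The $q$-derivative of the integrand in \eqref{Cq} is at least $-y(1-y)/4$, and $t_2=3/2$. Hence $\log t_q\ge\log\frac32-\frac{1-\sigma}{24}$, and
\[
\log\frac{K_q}{C_q}\ge\log(1-b\sigma)+\frac\sigma2\log\frac32-\frac{\sigma(1-\sigma)}{24}.
\]
The derivative of the right side is at most $-b-b^2\sigma+\frac12\log\frac32+\frac{2\sigma-1}{24}$, which is negative on $[0,1]$. Evaluating at $\sigma=1$, we obtain
\[
K_q/C_q\ge\tfrac38(4-\sqrt2)>0.969\qquad\text{for }2<q<3 .
\]

\section{The exact critical load}\label{exact}

We turn to the materials \eqref{ogden}, for which $Z=\gamma s_1$. In addition to (H1)--(H3) we assume
\begin{itemize}
\item[(H4)] $h$ is $C^2$ on $(0,\infty)$ and $h''$ is nonincreasing.
\end{itemize}
An example is $h(J)=\alpha J^m+\beta J^{-n}$ with $1\le m\le2$ and any $\alpha,\beta,n>0$.

\begin{lemma}\label{general}
For each $\l>0$, equation {\rm(R3)} with $p=h'(at^2)$ and $a(\l)=\l$ has a unique solution. It is positive on $[\l,\infty)$ and defines a radial path. The number $\Sigma(\l)$ in \eqref{Sigma} is continuous in $\l$ and has a smallest zero $\l_*>0$, and $\Sigma<0$ on $(0,\l_*)$.
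\end{lemma}

\begin{proof}
The quantity $p+2ka/t^2$ is a $C^1$ function of $(a,t)$ with positive $a$-derivative. Taking it as the unknown turns \eqref{cauchy} into an equation with $C^1$ right side. This gives local existence, uniqueness and continuous dependence on $\l$. With $\ell=(q-2)k/(a^2+2t^2)$ and $h''=h''(at^2)$, equation (R3) reads
\[
a'=-2\,\frac{2k+2\ell at+h''at^3}{\Delta},\qquad \Delta=2k+2\ell a^2+h''t^4 .
\]
So $a$ decreases. It cannot reach $0$ at a finite $t$: by (H2) this would force $p\to-\infty$, contradicting \eqref{cauchy}. Next,
\[
\Delta\,(at^2)'=-4t\big(k(t-a)+\ell a(t^2-a^2)\big)\le0 .
\]
Hence $p$ is nonincreasing, and (R1)--(R3) hold. By (H4), $h''(at^2)$ is nondecreasing in $t$.

For (R4), we compute
\[
\frac{\Delta}{k}\,(a'+1)=\frac{h''t^4}{k}(1-2y)-2-2(q-2)\frac{y(2-y)}{2+y^2}.
\]
Suppose the right side is nonnegative at some point. Then $y<1/2$ there. From that point on it is nondecreasing, because $y$ decreases, $t^4/k$ increases, and $y(2-y)/(2+y^2)$ is increasing on $[0,1/2]$. Thus $\{a'<-1\}$ is an initial interval, and $a+t\le2\l$ on it.

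Continuity of $\Sigma$ follows from \eqref{Sigma} by dominated convergence. The bounds $0\le a\le t$ and $k_0\le k\le\frac q2(3t^2)^{q/2-1}$ give
\[
h'(\l^3)-c(q)\l^{q-3}\le\Sigma(\l)\le h'(\l^3)-2k_0/\l .
\]
By (H2), $\Sigma$ is therefore negative for small $\l$ and positive for large $\l$.
\end{proof}

The equation $\Sigma(\l_*)=0$ says that the cavity surface is stress free, so $\l_*$ is the radial critical load of \cite{Ba82}. It does not involve $\gamma$, since $s_2(\nabla u)=\tr\cof\nabla u$ on orientation-preserving radial maps.

\begin{theorem}\label{thmexact}
Let $W$ be given by \eqref{ogden}, where $h$ satisfies {\rm(H1)--(H4)} and $\gamma\ge q|\l_*\1|^{q-2}$. Let $\Phi$ be the function associated with the radial path from $\l_*$.
\begin{itemize}
\item[(a)] If $\l\le\l_*$ and $h'(\l^3)\ge0$, then $\ul$ minimizes $I$ in $\sca_\l$. This includes $\l=\l_*$.
\item[(b)] If $\l>\l_*$, then
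\[
\min_{\sca_\l}I=|\om|\,\big(\Phi(\l)+3\gamma\l^2\big)<I(\ul).
\]
When $\om$ is a ball, the minimum is attained by the radial cavitating solution.
\end{itemize}
In particular, $\lc=\l_*$.
\end{theorem}

\begin{proof}
For $u\in\sca_\l$, $0\le\gamma'\le\gamma$ and $\nu>0$ we have
\begin{equation}\label{absorb}
I(u)\ge\int_\om W_0(\nabla u)+\gamma'G_\nu(\nabla u)\,dx+3\gamma\l^2|\om|,
\end{equation}
because $s_2-\tr\cof\ge\max\{0,G_\nu\}$.

\noindent\textbf{(a)} Use the path from $\l$. Since $\Sigma(\l)\le0\le p(\l)$, Proposition \ref{master} applies with $\nu=\l$ and $c=0$. As $2k_0=q|\l\1|^{q-2}\le\gamma$, inequality \eqref{absorb} gives $I(u)\ge I(\ul)$. The upper bound for $\Sigma$ in the proof of Lemma \ref{general} shows that $h'(\l_*^3)>0$.

\noindent\textbf{(b)} Use the path from $\l_*$, with $\nu=\l$ and $c=\Sigma=0$. Proposition \ref{master} and \eqref{absorb} give $I(u)\ge|\om|(\Phi(\l)+3\gamma\l^2)$. This value is less than $I(\ul)$ by Lemma \ref{below}. On a ball it is attained by the map of Lemma \ref{radialmap}, whose Jacobian is positive because $a>0$. For general $\om$ we argue as in \cite{BM84}: cover almost all of $\om$ by disjoint balls and place a translated and rescaled copy of that map in each.
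\end{proof}

\section{A condition for the inequality $I(u)<I(\ul)$}\label{last}

When the slope of $Z$ is small, Theorem \ref{main} leaves part of the range between $K_q$ and $C_q$ undecided. The calibration still restricts what can happen there.

\begin{proposition}
Let $W$ be given by \eqref{W}, with any convex $Z$, and suppose that $0\le\l^{3-q}h'(\l^3)\le C_q$. If $u\in\sca_\l$ and $I(u)<I(\ul)$, then
\[
\int_\om\big(\l_3(\nabla u)-3\l\big)\big(s_1(\nabla u)-\operatorname{div}u\big)\,dx>0 .
\]
\end{proposition}

\begin{proof}
In the notation of the proof of Theorem \ref{main}, $0\le E<h'(\l^3)V$. So $V>0$ and $E<C_q\l^{q-3}V$. By \eqref{sharp}, $\int_\om G_{3\l}(\nabla u)\,dx>0$.

Let $\det A>0$ and write $A=RU$, where $U$ is positive definite and $R$ is the rotation through an angle $\phi$ about a unit vector $n$. In an eigenbasis of $U$ we have $1-R_{jj}=(1-\cos\phi)(1-n_j^2)$. Hence, with $z_j=(1-\cos\phi)\,n_j^2\,(s_1-\l_j)\ge0$,
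\[
s_1-\tr A=\sum_jz_j,\qquad s_2-\tr\cof A=\sum_j\l_jz_j .
\]
Therefore $G_{3\l}(A)\le(\l_3-3\l)(s_1-\tr A)$.
\end{proof}

So $C_q$ is the optimal constant for all convex $Z$ within the class of maps whose gradient is symmetric and positive definite wherever $\l_3(\nabla u)>3\l$. Whether it is optimal for $Z=0$ among all admissible maps is not settled here.

\end{document}
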